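# A short proof of Lindblad's theorem on the linearized free-boundary Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindblad proved that the linearized equations of an incompressible liquid with a free surface and arbitrary vorticity are well posed in Sobolev spaces under the Taylor sign condition. We give a short proof. We write down an inner product on divergence-free $H^r$ fields for which the normal operator is exactly symmetric and nonnegative. The $H^r$ estimate is then the same computation as the $L^2$ estimate, and solutions are limits of solutions of linear ODEs. The only PDE results we quote are the textbook ones for the scalar Dirichlet and Neumann problems.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded connected open set with smooth boundary $\Gamma$ and outer unit normal $\nu$. In [1], $\Omega$ is the unit ball. We write $\|\cdot\|_r$ for the norm of $H^r(\Omega)$ and $|\cdot|_s$ for the norm of $H^s(\Gamma)$. A dot denotes $\partial_t$ at fixed $y\in\Omega$, and "smooth" means $C^\infty$ up to the boundary. As in [1], $r\ge0$ is an integer. Real $r$ is treated in Section 6.

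Let $x(t,y)$ and $p(t,y)$ be smooth on $[0,T]\times\overline\Omega$. Put $M=\partial x/\partial y$ and $\partial_i=\partial/\partial x^i$, and let $\mathcal N=M^{-\top}\nu/|M^{-\top}\nu|$ be the unit normal of the free surface. Assume Euler's equations and the Taylor sign condition:
$$
\ddot x^i=-\partial_ip,\qquad \det M=1,\qquad p|_\Gamma=0,\qquad \mathcal N^i\partial_ip\le-c_0<0\ \text{ on }\Gamma. \tag{1}
$$
The linearized equations for $X=\delta x$ and $\delta p$ are
$$
\ddot X^i-(\partial_kp)\,\partial_iX^k+\partial_i\delta p=0,\qquad \partial_iX^i=0,\qquad \delta p|_\Gamma=0. \tag{2}
$$
The data $X(0)=X_0$, $\dot X(0)=X_1$ are subject to the constraints
$$
\partial_iX_0^i=0,\qquad \partial_iX_1^i=(\partial_iX_0^k)\,\partial_k\dot x^i\qquad\text{at }t=0. \tag{3}
$$
Let $N^r_t$ be the completion, in the norm $\|X\|_r+|\mathcal N\cdot X|_r$, of the smooth fields with $\partial_iX^i=0$ at time $t$. Put
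$$
E_r(t)=\|\dot X\|_r+\|X\|_r+|\mathcal N\cdot X|_r .
$$

**Theorem 1** (Lindblad [1, Theorem 1.1]). *Assume (1).*

*(a) For smooth data satisfying (3), the system (2) has a smooth solution on $[0,T]$. For every $r\ge0$ it satisfies $E_r(t)\le C_rE_r(0)$, where $C_r$ depends only on $(x,p)$, $r$ and $T$.*

*(b) For data $(X_0,X_1)\in N^r_0\times H^r(\Omega)$ satisfying (3), there is a solution with $(X,\dot X)\in C([0,T];N^r_t\times H^r(\Omega))$, and it obeys the same estimate.*

Continuity in (b) means that $X(t)\in N^r_t$ and that $(X,\dot X,\mathcal N\cdot X)$ is continuous with values in $H^r(\Omega)\times H^r(\Omega)\times H^r(\Gamma)$.

### Earlier work

Lindblad [1] reduces (2) to an equation $\ddot W+B\dot W+AW=0$ for divergence-free fields. Here $B$ is bounded. The *normal operator* $A$ has order one and is symmetric and nonnegative in $L^2$, which gives the estimate for $r=0$.

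The difficulty is that $A$ depends on time and is not elliptic. Sections 5–16 of [1] overcome it by the following steps:

- removing the initial data by a power series in $t$;
- commuting tangential Lie derivatives and time derivatives through the equation, with corrected energies;
- recovering normal derivatives from div–curl estimates and evolution equations for the curl;
- smoothing $A$ in a boundary layer, taking a weak limit, and proving that the limit is regular;
- running a second commutator argument to obtain the stated norms.

This method is developed further in [2] and is applied to magnetohydrodynamics by Hao and Luo [3]. It is the only method by which I have seen the full Theorem 1 proved.

Ifrim, Pineau, Tataru and Taylor [4, Theorem 2.1] obtain well-posedness of the Eulerian linearization in $L^2(\Omega_t)\times L^2(\Gamma_t)$, around rough backgrounds, by a short energy and duality argument. This corresponds to $r=0$. For the nonlinear problem, Shatah and Zeng [5] prove a priori estimates using energies built from powers of an operator on divergence-free fields, together with the vorticity. Nonlinear existence is proved, by much longer arguments, in [2], [4] and [6], among other works.

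### What is new

The contribution is the proof. Two observations replace all five steps above.

1. **Exact symmetry in $H^r$** (Lemma 4). There is an explicit inner product, equivalent to that of $H^r$, in which $A$ is symmetric and nonnegative. The quadratic form of $A$ in this inner product is equivalent to the square of the boundary term in $E_r$. So there are no spatial commutators to estimate.
2. **A regularization that preserves this symmetry for all $r$ at once.** We replace $\ddot W$ by $(1+\varepsilon A)\ddot W$, which amounts to giving the free surface a small mass. The result is a linear ODE in each $H^r$, with the original initial data.

No result of [1]–[6] is used. The proof also gives Lindblad's inhomogeneous version [1, Theorem 2.1], including the dependence of its constant on the $C^{r+2}$ norms of $x$ and $p$.

Several ideas are borrowed. The reduction in Section 2, the operator $A$ and the $L^2$ energy come from [1]. That $A$ is elliptic modulo the curl is observed in [2]. Measuring regularity by powers of a Dirichlet-to-Neumann operator is familiar from [4] and [5]. Time-dependent equivalent norms and resolvent regularization are classical devices of Kato [7] and Yosida [8].

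## 2. Reduction to a system with a fixed constraint

From now on $\nabla$ and $\operatorname{div}$ act in $y$, and $\gamma W=W\cdot\nu|_\Gamma$. Let $\mathcal H^r$ be the space of divergence-free fields in $H^r(\Omega;\mathbb R^n)$, with no boundary condition, and let $\mathcal H^\infty=\bigcap_r\mathcal H^r$. Let $N^r\subset\mathcal H^r$ be the completion of $\mathcal H^\infty$ in the norm
$$
\|W\|_{N^r}=\|W\|_r+|\gamma W|_r .
$$

Let $g$ and $b$ be any smooth matrix functions on $[0,T]\times\overline\Omega$, with $g$ symmetric and positive definite. Let $a>0$ be smooth on $[0,T]\times\Gamma$. Consider
$$
g\ddot W+b\dot W+\nabla\pi=gF,\qquad \operatorname{div}W=0,\qquad \pi|_\Gamma=a\,\gamma W, \tag{4}
$$
with data $W(0)=W_0$ and $\dot W(0)=W_1$.

Let $\kappa_r$ be a bound, uniform in $t$, for the spatial $C^r$ norms of $g$, $g^{-1}$, $\dot g$, $b$, $a$, $a^{-1}$ and $\dot a$. **The constants in $\lesssim$ and $\simeq$ depend only on $\Omega$, $r$, $T$ and $\kappa_r$.**

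**Theorem 2.** *(a) If $W_0$, $W_1$ and $F$ are smooth and divergence free, then (4) has a smooth solution on $[0,T]$. For every $r\ge0$, any such solution satisfies*
$$
\|\dot W(t)\|_r+\|W(t)\|_{N^r}\lesssim\|W_1\|_r+\|W_0\|_{N^r}+\int_0^t\|F\|_r\,d\tau. \tag{5}
$$

*(b) If $W_0\in N^r$, $W_1\in\mathcal H^r$ and $F\in L^1(0,T;\mathcal H^r)$, then (4) has a solution with $(W,\dot W)\in C([0,T];N^r\times\mathcal H^r)$ that satisfies (5).*

In (b), if $r\ge1$, then $\pi\in C([0,T];H^r)$ and (4) holds as written. If $r=0$, then (4) holds after one integration in time. That is, $\pi=\dot\Pi$ with $\Pi\in C([0,T];H^1)$, and
$$
\big[g\dot W\big]_0^t+\nabla\Pi=\int_0^t\big((\dot g-b)\dot W+gF\big)\,d\tau,\qquad \Pi|_\Gamma=\int_0^ta\,\gamma W\,d\tau. \tag{6}
$$
Pairing (6) with divergence-free test fields gives the usual weak formulation.

**Theorem 2 implies Theorem 1.** Put
$$
X=MW,\qquad \pi=\delta p-X^k\partial_kp,\qquad g=M^\top M,\qquad b=2M^\top\dot M,\qquad a=-\nu\cdot\nabla p .
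$$
By (1), $(\ddot MW)^i=X^k\partial_k\ddot x^i=-X^k\partial_k\partial_ip$. So the first equation in (2) reads
$$
M\ddot W+2\dot M\dot W+M^{-\top}\nabla\pi=0 .
$$
Multiplying by $M^\top$ gives the first equation in (4), with $F=0$. Since $\det M=1$, we have $\partial_i(MW)^i=\operatorname{div}W$.

On $\Gamma$ we have $\nabla p=-a\nu$. Hence $X^k\partial_kp=-a\gamma W$ there, and $a\ge c_0/|M^{-\top}\nu|>0$. Thus (2) is equivalent to (4) with $F=0$.

The data are related by $X_0=MW_0$ and $X_1=MW_1+X_0^k\partial_k\dot x$. Since $\partial_i\dot x^i=0$, the constraints (3) say exactly that $\operatorname{div}W_0=\operatorname{div}W_1=0$.

Finally, $\mathcal N\cdot X=\gamma W/|M^{-\top}\nu|$. Therefore $N^r_t=M(t)N^r$, and $E_r(t)$ is equivalent to the left side of (5), uniformly in $t$. ∎

For these coefficients, $\kappa_r$ is controlled by $c_0$ and the $C^{r+2}$ norms of $x$ and $p$, and equation (9) below is Lindblad's $L_1W=F$. So Theorem 2 also contains [1, Theorem 2.1].

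## 3. Elliptic preliminaries

Let $H^s_*$ be the subspace of $H^s(\Gamma)$ of elements with mean zero. We use the following standard facts, for integers $0\le k\le r$.

**Traces and interpolation** ([9, Chapter 1], [10, Chapter I, §1]). The map $\gamma:\mathcal H^k\to H_*^{k-1/2}$ is bounded, and Green's formula holds:
$$
\int_\Omega U\cdot\nabla\phi=\int_\Gamma\phi\,\gamma U\qquad(U\in\mathcal H^0,\ \phi\in H^1(\Omega)). \tag{7}
$$
The spaces $H^s(\Gamma)$ form an interpolation scale with compact inclusions. In particular, multiplication by $a$, $a^{-1}$ or $\dot a$ has norm $\lesssim1$ on $H^s(\Gamma)$ for $0\le s\le r$.

**Dirichlet and Neumann problems** (Lax–Milgram and boundary regularity, [11, Chapter 4]). Fix $t$ and $Z\in H^k(\Omega;\mathbb R^n)$, and consider the scalar equation
$$
\operatorname{div}(Z+g^{-1}\nabla\phi)=0,\qquad\phi\in H^1(\Omega).
$$

- **(D)** For $\psi\in H^{k+1/2}(\Gamma)$ there is a unique solution with $\phi|_\Gamma=\psi$. It satisfies $\|\phi\|_{k+1}\lesssim\|Z\|_k+|\psi|_{k+1/2}$.
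- **(N)** For $h\in H_*^{k-1/2}$ there is a unique solution with $\gamma(Z+g^{-1}\nabla\phi)=h$ and $\int_\Omega\phi=0$. It satisfies $\|\phi\|_{k+1}\lesssim\|Z\|_k+|h|_{k-1/2}$.

Using (D), define $PZ=Z+g^{-1}\nabla\phi$ by taking $\psi=0$, and define $D\psi=g^{-1}\nabla\phi$ by taking $Z=0$. Then $P$ is a projection of $H^k$ onto $\mathcal H^k$. Applying it to smooth approximations shows that $\mathcal H^\infty$ is dense in $\mathcal H^k$. Uniqueness in (D) gives
$$
Pg^{-1}\nabla\chi=D(\chi|_\Gamma)\qquad(\chi\in H^1(\Omega)). \tag{8}
$$
Regarding $a$ and $b$ as multiplication operators, put
$$
A=Da\gamma,\qquad L=\gamma Da,\qquad B=Pg^{-1}b .
$$
Here $A$ is Lindblad's normal operator and $L$ is a weighted Dirichlet-to-Neumann operator on $\Gamma$. Note that $\gamma A=L\gamma$.

For smooth divergence-free $W$ and $F$, the system (4) is equivalent to
$$
\ddot W+B\dot W+AW=F. \tag{9}
$$
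Indeed, applying $Pg^{-1}$ to (4) gives (9), by (8). Conversely, given (9), let $\pi$ solve (D) with
$$
Z=g^{-1}b\dot W,\qquad\psi=a\gamma W. \tag{10}
$$
Then $g^{-1}(b\dot W+\nabla\pi)$ is divergence free, so it equals its image $B\dot W+AW$ under $P$. This gives (4). Moreover $\pi$ is smooth in $(t,y)$, because $\nabla\pi$ and $\pi|_\Gamma$ are.

**Lemma 3.** *For integers $k\ge0$ and real $s\ge\frac12$, the operators*
$$
P:H^k\to\mathcal H^k,\qquad D:H^{k+1/2}(\Gamma)\to\mathcal H^k,\qquad A:\mathcal H^k\to\mathcal H^{k-1}\ \ (k\ge1),\qquad L:H^s_*\to H^{s-1}_*
$$
*are bounded and depend smoothly on $t$ in operator norm. The operators $L$ and $1+\varepsilon L$, for $\varepsilon>0$, are isomorphisms $H^s_*\to H^{s-1}_*$. For $k\le r$ and $s\le r$, the four operators, their first time derivatives, and $L^{-1}$ have norms $\lesssim1$.*

*Proof.* Since $r$ is arbitrary, it suffices to treat $k\le r$ and $s\le r$.

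*Time dependence.* The bounds for $P$ and $D$ are (D). We have $P(t)P(t')=P(t')$. Also $g(t')(1-P(t'))Z$ is the gradient of a function vanishing on $\Gamma$, so $P(t)g(t)^{-1}$ annihilates it, by (8). Hence
$$
P(t)-P(t')=P(t)\,g(t)^{-1}\big(g(t)-g(t')\big)\big(1-P(t')\big).
$$
It follows that $P$ is continuous, that $\dot P=Pg^{-1}\dot g\,(1-P)$, and by induction that $P$ is smooth. By (8), $D(t)=P(t)g(t)^{-1}g(0)D(0)$. This gives the claims for $D$, and then for $A=Da\gamma$.

Consequently $\Lambda=\gamma D:H^s(\Gamma)\to H^{s-1}(\Gamma)$ is smooth in $t$, with $\Lambda$ and $\dot\Lambda$ of norm $\lesssim1$, for $s=\frac12$ and $s=r+\frac12$. By interpolation the same holds for all $s$ in between. This gives the corresponding claims for $L=\Lambda a$.

*Invertibility of $L$.* Let $Sh=\phi|_\Gamma$, where $\phi$ solves (N) with $Z=0$ and with boundary datum $h$ minus its mean. By (N) and the same interpolation, $S:H^{s-1}(\Gamma)\to H^s(\Gamma)$ has norm $\lesssim1$. For $h\in H_*^{s-1}$, uniqueness in (N) shows that $L\eta=h$ if and only if $\eta=a^{-1}(Sh+c)$ with $c$ constant. The condition $\int_\Gamma\eta=0$ fixes
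$$
c=-\int_\Gamma a^{-1}Sh\Big/\int_\Gamma a^{-1}.
$$
So $L^{-1}$ exists and has norm $\lesssim1$.

*Invertibility of $1+\varepsilon L$.* This operator is a compact perturbation of the isomorphism $\varepsilon L$. It is injective because, by (7),
$$
\int_\Gamma a\eta\,(1+\varepsilon L)\eta=\int_\Gamma a\eta^2+\varepsilon\int_\Omega g\,D(a\eta)\cdot D(a\eta).
$$
By the Fredholm alternative it is an isomorphism. ∎

In particular, $B$ is a smooth family of bounded operators on $\mathcal H^r$, with norm $\lesssim1$.

## 4. The inner product

Let $Q$ be the orthogonal projection, in the Hilbert space $H^r(\Omega;\mathbb R^n)$, onto the orthogonal complement of the gradients. It does not depend on $t$, it annihilates gradients, and
$$
\|QZ\|_r=\inf_{\chi\in H^{r+1}}\|Z-\nabla\chi\|_r .
$$
For $U,V\in\mathcal H^\infty$ define two symmetric bilinear forms, which depend on $t$:
$$
m(U,V)=(QgU,\,QgV)_{H^r}+\int_\Omega g\,A^rU\cdot A^rV,
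$$
$$
q(U,V)=\int_\Gamma a\,(L^r\gamma U)(L^r\gamma V).
$$

**Lemma 4.** *For $U,V\in\mathcal H^\infty$:*

1. $m(AU,V)=q(U,V)$.
2. $m(U,U)\simeq\|U\|_r^2$ *and* $q(U,U)\simeq|\gamma U|_r^2$.
3. $|\dot m(U,U)|\lesssim m(U,U)$ *and* $|\dot q(U,U)|\lesssim q(U,U)$, *where the dot differentiates the form with $U$ fixed.*

*Proof.* The field $gAU$ is the gradient of a function with boundary value $a\gamma U$. Hence $QgAU=0$. Applying the same remark to $A^rU$, and using (7) and $\gamma A^r=L^r\gamma$, we get
$$
m(AU,V)=\int_\Omega g\,A(A^rU)\cdot A^rV=\int_\Gamma a\,(\gamma A^rU)(\gamma A^rV)=q(U,V).
$$
This is part 1.

By Lemma 3 and the product rule, the operators $A^r:\mathcal H^r\to\mathcal H^0$ and $L^r:H^r_*\to H^0_*$ and their first time derivatives have norms $\lesssim1$. So does the inverse of $L^r$. Therefore
$$
m(U,U)+|\dot m(U,U)|\lesssim\|U\|_r^2,\qquad |\dot q(U,U)|\lesssim|\gamma U|_r^2\simeq q(U,U).
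$$
For parts 2 and 3 it remains to show that $\|U\|_r^2\lesssim m(U,U)$.

Take any $\chi\in H^{r+1}(\Omega)$ with mean zero, and put $Z=U-g^{-1}\nabla\chi$. Then $\chi$ is the solution of (N) with data $Z$ and $h=\gamma U$. Hence
$$
\|U\|_r\lesssim\|Z\|_r+\|\chi\|_{r+1}\lesssim\|gU-\nabla\chi\|_r+|\gamma U|_{r-1/2}.
$$
The infimum over $\chi$ of the first term on the right is $\|QgU\|_r$. For the second term, Lemma 3 and the trace bound give
$$
|\gamma U|_{r-1/2}\lesssim|L^r\gamma U|_{-1/2}=|\gamma A^rU|_{-1/2}\lesssim\|A^rU\|_0 .
$$
Thus $\|U\|_r\lesssim\|QgU\|_r+\|A^rU\|_0\lesssim m(U,U)^{1/2}$. ∎

## 5. Proof of Theorem 2

In Steps 1–3, $W_0$, $W_1$ and $F$ are smooth and divergence free. For $0\le\varepsilon\le1$ consider
$$
(1+\varepsilon A)\ddot W+B\dot W+AW=F,\qquad W(0)=W_0,\quad\dot W(0)=W_1. \tag{11}
$$
For $\varepsilon=0$ this is (9).

**Step 1. The estimate.** Let $W$ be a smooth divergence-free solution of (11), and set
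$$
\mathcal E=m(\dot W,\dot W)+\varepsilon\,q(\dot W,\dot W)+m(W,W)+q(W,W).
$$
By part 3 of Lemma 4, the terms of $\dot{\mathcal E}$ in which the derivative falls on $m$ or $q$ are $\lesssim\mathcal E$. By part 1, the remaining terms add up to
$$
2m\big((1+\varepsilon A)\ddot W+AW+W,\ \dot W\big)=2m\big(F-B\dot W+W,\ \dot W\big).
$$
So part 2 gives $\dot{\mathcal E}\lesssim\mathcal E+\|F\|_r\,\mathcal E^{1/2}$. By Gronwall's inequality and part 2 again,
$$
\|\dot W(t)\|_r+\|W(t)\|_{N^r}\lesssim\|W_1\|_r+\sqrt\varepsilon\,|\gamma W_1|_r+\|W_0\|_{N^r}+\int_0^t\|F\|_r\,d\tau, \tag{12}
$$
uniformly in $\varepsilon$. For $\varepsilon=0$ this is (5).

**Step 2. Existence for $\varepsilon>0$.** By Lemma 3,
$$
R=1-\varepsilon Da\,(1+\varepsilon L)^{-1}\gamma
$$
is a smooth family of bounded operators on every $\mathcal H^k$. Indeed, its second term acts through
$$
\mathcal H^k\to H_*^{k-1/2}\to H_*^{k+1/2}\to\mathcal H^k .
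$$
Since $\gamma Da=L$, we have $\gamma R=(1+\varepsilon L)^{-1}\gamma$. Hence $\varepsilon AR=1-R$, that is, $(1+\varepsilon A)R=1$.

The linear ODE
$$
\ddot W=-\varepsilon^{-1}W+R\big(F-B\dot W+\varepsilon^{-1}W\big)
$$
has a unique solution $W_\varepsilon\in C^\infty([0,T];\mathcal H^k)$ with data $(W_0,W_1)$. By uniqueness, $W_\varepsilon$ does not depend on $k$, so it is smooth. Applying $1+\varepsilon A$ to the ODE gives (11).

**Step 3. The limit $\varepsilon\to0$.** By (12), $W_\varepsilon$ and $\dot W_\varepsilon$ are bounded in $C([0,T];\mathcal H^r)$ for every $r$, uniformly in $\varepsilon$. The same then holds for $G_\varepsilon=F-B\dot W_\varepsilon-AW_\varepsilon$. It also holds for $\ddot W_\varepsilon$, because $q\ge0$ gives
$$
m(\ddot W_\varepsilon,\ddot W_\varepsilon)\le m\big((1+\varepsilon A)\ddot W_\varepsilon,\ddot W_\varepsilon\big)=m(G_\varepsilon,\ddot W_\varepsilon).
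$$
Thus $W_\varepsilon$ solves (9) with right side $F-\varepsilon A\ddot W_\varepsilon$, which equals $F+O(\varepsilon)$ in every $C([0,T];\mathcal H^r)$.

Apply (5) to $W_\varepsilon-W_{\varepsilon'}$, which has zero data and right side $O(\varepsilon+\varepsilon')$. It shows that $W_\varepsilon$ converges in $C^1([0,T];\mathcal H^r)$ for every $r$. By the equation, $\ddot W_\varepsilon$ converges too. So the limit $W$ solves (9) with the given data.

Since $A$ and $B$ are smooth in $t$, induction using (9) gives $W\in C^j([0,T];\mathcal H^r)$ for all $j$ and $r$. Hence $W$ is smooth, and (10) supplies the pressure. This proves (a).

**Step 4. Sobolev data.** Approximate $(W_0,W_1,F)$ in $N^r\times\mathcal H^r\times L^1(0,T;\mathcal H^r)$ by smooth divergence-free data, and let $(W^j,\pi^j)$ be the corresponding smooth solutions. By (5) applied to differences, $(W^j,\dot W^j)$ converges in $C([0,T];N^r\times\mathcal H^r)$. The limit $(W,\dot W)$ has the given data and satisfies (5).

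Each $\Pi^j=\int_0^t\pi^j\,d\tau$ satisfies (6). So $\nabla\Pi^j$ converges in $C([0,T];L^2(\Omega))$ and $\Pi^j|_\Gamma$ converges in $C([0,T];L^2(\Gamma))$. By Poincaré's inequality, $\Pi^j$ converges in $C([0,T];H^1)$, and (6) holds in the limit.

If $r\ge1$, then (10) and (D) with $k=r-1$ show that $\pi^j$ converges in $C([0,T];H^r)$. So (4) itself holds in the limit. This proves (b), and completes the proof of Theorems 2 and 1. ∎

## 6. Two complements

These are not needed above.

**Uniqueness for every $r\ge0$.** We use the classical device of testing the time-integrated equation (compare [9, Chapter 3, §8]). Let $(W,\dot W)\in C([0,T];N^0\times\mathcal H^0)$ satisfy (6) with zero data and $F=0$. Then
$$
g\dot W+\nabla\Pi=G,\qquad G=\int_0^t(\dot g-b)\dot W\,d\tau .
$$
Integration by parts in time gives $\|G(t)\|_0\le C\sup_{\tau\le t}\|W(\tau)\|_0$. Put
$$
e=\int_\Omega gW\cdot W+\int_\Gamma a^{-1}\Pi^2 .
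$$
Since $\partial_t(\Pi|_\Gamma)=a\gamma W$, formula (7) gives
$$
\dot e\le Ce+2\int_\Omega(g\dot W+\nabla\Pi)\cdot W\le C'\sup_{\tau\le t}e(\tau).
$$
As $e(0)=0$, Gronwall's inequality gives $W=0$.

**Real $r\ge0$ in Theorem 1.** Given any smooth vector fields $Z_0,Z_1$ and any smooth function $h$ on $\Gamma$, solve (4) with
$$
F=0,\qquad W_0=Z_0+g(0)^{-1}\nabla\phi,\qquad W_1=P(0)Z_1 .
$$
Here $\phi$ solves (N) at $t=0$, with $Z=Z_0$ and with boundary datum $h$ minus its mean. By (5), the linear map
$$
(Z_0,Z_1,h)\mapsto\big(W(t),\dot W(t),\gamma W(t)\big)
$$
is bounded on $H^r(\Omega)\times H^r(\Omega)\times H^r(\Gamma)$ for every integer $r\ge0$, uniformly in $t$. By interpolation it is bounded for every real $r\ge0$.

For divergence-free $W_0,W_1$, the triple $(W_0,W_1,\gamma W_0)$ reproduces the data $(W_0,W_1)$. So (5) with $F=0$ holds for smooth solutions and all real $r\ge0$, with a constant depending on $\kappa_{\lceil r\rceil}$. The approximation in Step 4 then gives Theorem 1 for these $r$.
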